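\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\calA}{{\mathcal A}}
\newcommand{\calB}{{\mathcal B}}
\newcommand{\ZLMO}{\hat{Z}^{\mathrm{LMO}}}
\allowdisplaybreaks

\begin{document}

\title[Rational surgery by cabling]
  {The Rational Surgery Formula for the LMO Invariant, by Cabling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formula of Bar-Natan and Lawrence for the LMO
invariant of a rational surgery on a link in $S^3$. The factor which their
formula attaches to a link component is the invariant of the core of a lens
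space. A cable of that core is an unknot, and this determines the factor up
to a scalar. Euclid's algorithm then determines the scalar. We need neither
the Kontsevich integrals of the Hopf link and of Hopf chains nor any facts
about tridiagonal matrices, and we evaluate only one Gaussian integral, in
one variable.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In ``A Rational Surgery Formula for the LMO Invariant''~\cite{BL},
D.~Bar-Natan and R.~Lawrence extended the surgery description of the LMO
invariant~\cite{LMO} from integral framings to rational ones. In their
formula a component framed $p/q$ brings in two new ingredients: a copy of
the wheels element $\Omega$ with each leg divided by $q$, and a Dedekind
symbol. They find both by evaluating the Kontsevich integral on chains of
Hopf links and then integrating, with one variable for each ring of the
chain. The only later proof known to us, by G.~Massuyeau and
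D.~Moussard~\cite{MM}, deduces the case of knots from a more general
splicing formula and uses the same technique.

Here we show that the chains need not be evaluated. A connected $q$-fold
cabling multiplies each leg by $q$, and the core of a lens space has a cable
which is an unknot. This accounts for the first ingredient. The second is
then forced by Dedekind reciprocity.

\subsection{The main result: the formula of Bar-Natan and Lawrence}

Links are oriented. Spaces of diagrams are taken over $\mathbb Q$, modulo
AS, IHX and STU, and are completed by degree (see~\cite{BN,BLT}). We use the
following notation.

\begin{itemize}
\item Elements of the algebra $\calA(\emptyset)$ of trivalent diagrams are
  called \emph{scalars}. They act on all other spaces by disjoint union.

\item $\calA=\calA(\circlearrowleft)\cong\calA(\uparrow)$ is the commutative
  algebra of diagrams on a circle, or on an interval. It contains the
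  isolated chord $c$ and the framed Kontsevich integral
  $\nu=Z(\circlearrowleft)$ of the $0$-framed unknot. For $a\in\calA$,
  multiplication by $[a]_x$ inserts $a$ into a skeleton component $x$. We
  write $\nu^{\otimes X}=\prod_{x\in X}[\nu]_x$.

\item $\calB$ is the algebra of uni-trivalent diagrams under disjoint union,
  $s\in\calB$ is the strut, and $\chi\colon\calB\to\calA$ is the
  symmetrization isomorphism, with inverse $\sigma$. Thus $\chi s=c$. More
  generally, $\sigma_X$ trades a set $X$ of skeleton circles for
  $X$-labeled legs, modulo link relations~\cite[Section~5.2]{A2}.

\item For $B,D\in\calB$, the sum of all gluings of all legs of $D$ to some
  legs of $B$ is $\partial_DB$, and its legless part is
  $\langle D,B\rangle$. For $r\in\mathbb Q$, we get $B_{rx}$ from $B$ by
  multiplying each $k$-legged diagram by $r^k$.

\item $\Omega=\exp\sum_{m\geq1}b_{2m}\omega_{2m}=1+\omega_2/48+\cdots
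  \in\calB$, where $\omega_{2m}$ is the wheel with $2m$ legs and
  $\sum b_{2m}x^{2m}=\frac12\log\frac{\sinh(x/2)}{x/2}$. The scalar $\theta$
  is $\omega_2$ with its two legs joined. We set
  $\Upsilon=\chi\circ\partial_\Omega\colon\calB\to\calA$.

\item $\int$ is formal Gaussian integration, recalled in
  Section~\ref{subsec:FG}. If the covariance matrix of $W$ has $\varsigma_+$
  positive and $\varsigma_-$ negative eigenvalues, we set
  \[
    I_X(W):=Z_+^{-\varsigma_+}Z_-^{-\varsigma_-}\int\sigma_XW\,dX,
    \qquad\text{where}\quad
    Z_\pm:=\int\sigma\bigl(\nu^2e^{\pm c/2}\bigr)\,dx.
  \]
\end{itemize}

If surgery on an integrally framed link $L$ with set of components $X$ gives
a rational homology sphere $M$, then the LMO invariant of $M$
is~\cite{A1,A2,A3}
\begin{equation} \label{eq:LMO}
  \ZLMO(M)=I_X\bigl(\nu^{\otimes X}Z(L)\bigr).
\end{equation}

Fractions will be in lowest terms, with positive denominators.

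\begin{definition} \label{def:S}
(See~\cite{KM}) The \emph{Dedekind symbol} is the function
$S\colon\mathbb Q\to\mathbb Q$ which is odd, has period $1$, and satisfies
\[
  S\Bigl(\frac pq\Bigr)+S\Bigl(\frac qp\Bigr)
  =\frac pq+\frac qp+\frac1{pq}-3
  \qquad\text{for coprime }p,q>0.
\]
\end{definition}

\begin{definition} \label{def:Z}
(\cite{BL}) Let $L$ have components $x_i$ with rational framings
$f_i=p_i/q_i$, and let $L^0$ be the same link with zero framings. Put
\[
  Z(L):=Z(L^0)\prod_i\left[
    \Upsilon\bigl(\Omega^{-1}\Omega_{x/q_i}\bigr)
    \exp\left(\frac{f_i}2c+\frac{S(f_i)}{48}\theta\right)
  \right]_{x_i}.
\]
\end{definition}

The covariance matrix of $\nu^{\otimes X}Z(L)$, read from its degree one
part, is the linking matrix of $L$ with the $f_i$ on the diagonal.

\begin{theorem} \label{thm:main}
(\cite[Theorem~1]{BL}; proof in Section~\ref{subsec:modulo})
With Definition~\ref{def:Z}, Equation~\eqref{eq:LMO} holds for every
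rationally framed link $L\subset S^3$ whose surgery $M$ is a rational
homology sphere.
\end{theorem}

\subsection{Plan of the proof}

There are three steps.
\begin{enumerate}
\item Surgery with coefficient $f=p/q$ on a knot is integral surgery on its
  connected sum with the core $O_f$ of a lens space $N_f$. So each component
  contributes the invariant $\kappa(f)\in\calA$ of the pair $(N_f,O_f)$.
\item A $q$-fold cable of $O_f$ bounds a disk. Undoing the cabling gives
  \[ \kappa(f)=\ZLMO(N_f)\,\chi(\Omega_{x/q})\,e^{fc/2}. \]
\item Applied to the $f$-framed unknot, these two steps express
  $\ZLMO(N_{-1/f})$ in terms of $\ZLMO(N_f)$. The relation is the
  reciprocity law of Definition~\ref{def:S}.
\end{enumerate}

Compared with~\cite{BL}, we dispense with the values of $Z$ on the Hopf
link, on Hopf chains and on ``shackling elements'', with the Wheeling
theorem for several components, with the inversion of tridiagonal matrices,
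and with the Kirby--Melvin formula for their signatures. In their place we
use the topological invariance of $\kappa(f)$ and the cabling formula for
$Z$. Cabling already underlies the proof of the Wheels theorem
in~\cite{BLT}, and we include a proof of the formula.

\subsection{Plan of the paper}

Section~\ref{sec:prelim} states the background that we assume.
Section~\ref{sec:lemmas} proves three lemmas, and Section~\ref{sec:formula}
carries out the three steps. No result of~\cite{BL} is assumed.

\subsection{Acknowledgement of earlier work}

The topological description in the first step is classical. P.~Ozsv\'ath and
Z.~Szab\'o put it to the same use in Heegaard Floer homology~\cite{OS}.
Integration in two stages appears in~\cite[Theorem~6.6]{LMO}
and~\cite[Lemma~4.1]{BL}. The second step carries over to lens spaces the
``$n\cdot0=0$'' argument with which Bar-Natan, T.~Q.~T.~Le and
D.~P.~Thurston~\cite{BLT} computed $\nu$. The cabling formula is due to Le
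(see~\cite{Wi,BLT}, and~\cite{Ma} for torus knots), and our proof is modeled
on that of~\cite[Theorem~1]{BLT}. Lemmas~\ref{lem:eigen}
and~\ref{lem:integral}, and their proofs, are adapted
from~\cite[Proposition~3.3 and Lemma~3.14]{BL}. In
\cite[Proposition~5.1]{BL} the same integral serves to deduce the invariants
of lens spaces from Theorem~\ref{thm:main}. Our third step runs that
deduction backwards.

\section{Preliminaries} \label{sec:prelim}

\subsection{The Kontsevich integral, Wheels and Wheeling}

We use the following standard properties of $Z$.

\begin{itemize}
\item[(K1)] \cite{LM1} $Z$ extends to parenthesized framed tangles and
  respects stacking and juxtaposition. A positive twist in the framing
  contributes $e^{c/2}$. If $T$ is a tangle with one open strand $x$, then
  $Z$ of the closure of $T$ is the closure of $[\nu]_xZ(T)$.

\item[(K2)] \cite{LM2} Let $\Delta$ replace a skeleton component by $q$
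  copies of itself and sum over all lifts of the vertices on it. Replacing a
  component of a tangle by $q$ parallels changes $Z$ by $\Delta$. (For
  general tangles this requires the associator of~\cite{LM2}, which we fix.
  The values of $Z$ on links do not depend on the associator.)

\item[(K3)] \cite[Lemma~8.1]{LM2} If $\Delta$ is applied to an interval
  component of a diagram $z$, then $\Delta z$ commutes with all of
  $\calA(\uparrow^q)$, the algebra of diagrams on the $q$ new intervals. By
  symmetry it also commutes with permutations of these intervals.
\end{itemize}

\begin{theorem}[Wheels and Wheeling, \cite{BLT}] \label{thm:WW}
We have $\nu=\chi\Omega$, and $\Upsilon\colon\calB\to\calA$ is an
isomorphism of algebras. \qed
\end{theorem}

\subsection{Formal Gaussian integration} \label{subsec:FG}

Let $W$ be a series of diagrams whose skeleton contains a set $Y=\{y_i\}$ of
circles. It is \emph{Gaussian in $Y$}, with symmetric covariance matrix
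$\Lambda=(l_{ij})$, if $\sigma_YW$ is represented by
\[
  G=P\exp\Bigl(\tfrac12\sum_{i,j}l_{ij}\;{}^{y_i}\!\!\frown^{y_j}\Bigr),
\]
where $P$ has constant term $1$ and contains no strut with both ends in $Y$.
For invertible $\Lambda$, the integral $\int G\,dY$ is the sum of all ways
of gluing all the $Y$-legs of $P$ in pairs, a pair $\{y_i,y_j\}$ having
weight $-(\Lambda^{-1})_{ij}$. Integration commutes with operations on the
remaining skeleton components. The Kontsevich integral of a framed tangle,
with or without insertions of $\nu$, is Gaussian in any set of its closed
components, and the covariance matrix is their linking matrix~\cite{A1,A2}.

\begin{remark}
Theorem~\ref{thm:main} presupposes that the integral does not depend on the
representative $G$. Here is a quick proof (compare~\cite{A3}
and~\cite[Proposition~2.2]{BL}). Glue all the $Y$-legs of $G$ itself in
equally labeled pairs, in all ways, with a formal weight $u$ for each pair,
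and discard terms containing a circle without vertices. This operation kills
link relations, since attachments at the two ends of a glued pair cancel by
AS. It joins the legs of $P$ through chains of struts, with total weight
$u+u^2\Lambda+\cdots=u(1-u\Lambda)^{-1}$. So in each degree the result is a
rational function of $u$ which depends only on $W$. Its value at $u=\infty$
is $\int G\,dY$.
\end{remark}

We use three properties of integration.

\begin{itemize}
\item[(I1)] \emph{Iteration} \cite[Proposition~2.13]{A2}. Let $W$ be
  Gaussian in $X\sqcup Y$, and let its covariance matrix and the $Y$-block
  of that matrix be invertible. Then $\int\sigma_YW\,dY$ is Gaussian in $X$,
  with the Schur complement of the block as covariance, and integrating it
  over $X$ gives the integral over $X\sqcup Y$. A symmetric matrix is
  congruent to the direct sum of an invertible diagonal block and its Schur
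  complement, so the numbers $\varsigma_\pm$ add and
  $I_{X\sqcup Y}(W)=I_X(I_Y(W))$.

\item[(I2)] \emph{Integration by parts} \cite[Proposition~2.15]{A2}. If
  $G\in\calB$ is Gaussian with nonzero covariance, then
  $\int\partial_\Omega G\,dx=\int G\,dx$.

\item[(I3)] \emph{Invariance} (\cite[Section~6]{LMO}, \cite[Section~5]{A2};
  see also~\cite{CHM}). Let $H\cup J\subset S^3$ be integrally framed, let
  $Y$ be the set of components of $H$, and suppose that surgery on $H$ gives
  a rational homology sphere $N$. Then
  \[ Z(N,J):=I_Y\bigl(\nu^{\otimes Y}Z(H\cup J)\bigr) \]
  depends only on the oriented manifold $N$ and the framed link $J$ in it.
  For empty $J$ it is $\ZLMO(N)$.
\end{itemize}

\subsection{Surgery and lens spaces} \label{subsec:lens}

The facts about surgery used here are in~\cite[Section~9H]{Ro}
and~\cite[Section~5.3]{GS}. Let $U\cup U'$ be the positive Hopf link, with
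$U$ framed by $0$.

\begin{definition}
For $f=p/q$, let $N_f$ be the result of surgery on $U'$ with coefficient
$-1/f$, so that $N_0=S^3$. Let $O_f$ be the framed knot $U$, seen in $N_f$.
Set $\kappa(f):=Z(N_f,O_f)\in\calA$.
\end{definition}

The manifold $N_f$ is a lens space with $|H_1(N_f)|=q$. A Rolfsen twist on
$U'$ shows that $N_{f+1}\cong N_f$ as oriented manifolds. The surgery on
$U'$ can be replaced by surgery on an integrally framed link $H_f$ in a thin
tubular neighborhood of $U'$, without changing anything outside that
neighborhood. We need only the existence of $H_f$.

By the slam-dunk move, $f$-surgery on a link component is equivalent to
$0$-surgery on it together with $(-1/f)$-surgery on a meridian. Hence it is
equivalent to the following integral surgery: give the component framing
$0$, take its connected sum with $U\cup H_f$ along $U$, and perform surgery
on the result.

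\section{Three Lemmas} \label{sec:lemmas}

\subsection{Cabling}

Let $\psi^q_x$ replace a skeleton circle $x$ by its connected $q$-fold cover
and sum over all lifts of the vertices on it. For $B\in\calB$,
\begin{equation} \label{eq:psi}
  \psi^q\chi B=\chi B_{qx}.
\end{equation}
Indeed, $\chi$ averages over independent uniform positions of the legs on
the circle. Summing over the $q$ lifts of a uniform point gives $q$ times
the uniform distribution on the cover. In particular $\psi^q$ is invertible
on $\calA$.

\begin{lemma} \label{lem:cable}
Let $x$ be a component of an integrally framed link $J\subset S^3$, with
meridian $\mu$ and framing longitude $\lambda$. For coprime integers $q>0$
and $m$, let $J'$ be obtained by replacing $x$ with the curve
$q\lambda+m\mu$ on the boundary of its tubular neighborhood, framed by that
torus. Then
\[ Z(J')=\psi^q_x\bigl([e^{mc/2q}]_x\,Z(J)\bigr). \]
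\end{lemma}

\begin{proof}
Let $\beta$ be the braid traced by $q$ equally spaced points of a circle
which turns through $2\pi/q$, framed by the cylinder on which it lies. Then
$J'$ is obtained by taking $q$ parallels of $x$ and inserting $\beta^m$. By
(K2), $Z(J')$ is the closure of $Z(\beta)^m\Delta z$, where $z$ is $Z(J)$
cut open at the place of insertion.

The braid $\beta^q$ consists of $q$ parallels of a strand with one positive
twist, so $Z(\beta)^q=\Delta e^{c/2}$. Since $\Delta c$ is central by (K3),
the element $a:=Z(\beta)\,\Delta e^{-c/2q}$ satisfies $a^q=1$. Its
underlying permutation is a $q$-cycle $\rho$. The average
\[ g:=\frac1q\sum_{k=0}^{q-1}a^k\rho^{-k}\in\calA(\uparrow^q) \]
has constant term $1$, hence is invertible, and $ag=g\rho$. By (K3) again,
\[
  Z(\beta)^m\Delta z
  =g\rho^mg^{-1}\Delta\bigl(e^{mc/2q}z\bigr)
  =g\,\rho^m\Delta\bigl(e^{mc/2q}z\bigr)\,g^{-1}.
\]
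In the closure $g$ and $g^{-1}$ cancel. As $\rho^m$ is a $q$-cycle, it joins
the $q$ copies of $x$ into the connected $q$-fold cover, and $\Delta$
becomes $\psi^q_x$.
\end{proof}

\subsection{$\Omega$ as an eigenvector}

\begin{lemma} \label{lem:eigen}
For $D\in\calB$ and $r\in\mathbb Q$, we have
$\partial_D\Omega_{rx}=\langle D,\Omega_{rx}\rangle\,\Omega_{rx}$.
\end{lemma}

\begin{proof}
Two parallels of the $0$-framed unknot form an unlink. By (K2) and Wheels,
$\Omega_{x+y}=\Omega_x\Omega_y$ modulo link relations, where on the left
each leg is labeled $x$ or $y$ in all ways. Link relations are homogeneous
in the number of legs, so also $\Omega_{r(x+y)}=\Omega_{rx}\Omega_{ry}$. Now
glue all legs of $D$ to all the $y$-legs, in all ways. By IHX, attaching an
edge next to every leg of a diagram in turn gives zero. Hence the gluing
sends both the $y$- and the $x$-link relations to zero in $\calB$. It sends
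the two sides of our identity to the two sides of the lemma.
\end{proof}

From now on we use the invertible scalars
\[
  w_q:=\langle\Omega,\Omega_{x/q}\rangle
  \qquad\text{and}\qquad
  t^r:=\exp(r\theta/48).
\]
The two-legged part of $\Omega$ is $\omega_2/48$, so
$\langle s,\Omega_{rx}\rangle=r^2\theta/24$ and $\Upsilon s=c+\theta/24$.
Therefore
\begin{align}
  \chi\Omega_{x/q}&=w_q^{-1}\,\Upsilon\Omega_{x/q}
    &&\text{by Lemma~\ref{lem:eigen} with $D=\Omega$,} \label{eq:a}\\
  e^{-\partial_s/2f}\,\Omega_{rx}&=t^{-r^2/f}\,\Omega_{rx}
    &&\text{by Lemma~\ref{lem:eigen} with $D=s$,} \label{eq:b}\\
  e^{fc/2}&=t^{-f}\,\Upsilon e^{fs/2}
    &&\text{by Wheeling.} \label{eq:c}
\end{align}
For $q=1$, Equation~\eqref{eq:a} reads $\nu=w_1^{-1}\Upsilon\Omega$.

\subsection{An integral in one variable}

\begin{lemma} \label{lem:integral}
For $f=p/q>0$,
\[
  \int\sigma\bigl(\nu\,\chi(\Omega_{x/q})\,e^{fc/2}\bigr)\,dx
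  =\frac{w_p}{w_1w_q}\;t^{-\frac pq-\frac qp-\frac1{pq}}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:a}, \eqref{eq:c} and Wheeling, the integrand is
\[
  (w_1w_q)^{-1}\,t^{-f}\,
  \partial_\Omega\bigl(\Omega\,\Omega_{x/q}\,e^{fs/2}\bigr),
\]
and by (I2) we may drop $\partial_\Omega$. We must then glue the legs of
$\Omega\,\Omega_{x/q}$ in pairs, with weight $-1/f$ for each pair. A pair
lies within the first factor, lies within the second, or joins the two. Thus
\begin{align*}
  \int\Omega\,\Omega_{x/q}\,e^{fs/2}\,dx
  &=\Bigl\langle e^{-\partial_s/2f}\Omega,\;
    \bigl(e^{-\partial_s/2f}\Omega_{x/q}\bigr)_{-x/f}\Bigr\rangle \\
  &=t^{-\frac1f-\frac1{fq^2}}\,\langle\Omega,\Omega_{-x/p}\rangle
    &&\text{by \eqref{eq:b},}\\
  &=t^{-\frac qp-\frac1{pq}}\,w_p
    &&\text{as $\Omega_{-x}=\Omega$.}\qedhere
\end{align*}
\end{proof}

\section{The Rational Surgery Formula} \label{sec:formula}

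\subsection{Reduction to two computations} \label{subsec:modulo}

\begin{proposition} \label{prop:sum}
Let $L$ have components $X=\{x_i\}$ with rational framings $f_i$, and
suppose that its surgery $M$ is a rational homology sphere. Then
\[ \ZLMO(M)=I_X\Bigl(Z(L^0)\prod_i[\kappa(f_i)]_{x_i}\Bigr). \]
\end{proposition}

\begin{proof}
Let $T_i$ be the tangle obtained from $U\cup H_{f_i}$ by cutting $U$ open,
and label its open strand $x_i$. Let $Y_i$ be the set of its closed
components, and let $Y=\bigsqcup Y_i$. Inserting each $T_i$ into the
component $x_i$ of $L^0$ gives an integrally framed link $L'$, whose surgery
is $M$ by Section~\ref{subsec:lens}. The linking matrices of $L'$ and of the
$H_{f_i}$ are invertible, since $M$ and the $N_{f_i}$ are rational homology
spheres. So by (I1),
\[ \ZLMO(M)=I_XI_Y\bigl(\nu^{\otimes(X\sqcup Y)}Z(L')\bigr). \]
By (K1), the argument of $I_Y$ is $Z(L^0)$ with
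$[\nu]_{x_i}\nu^{\otimes Y_i}Z(T_i)$ inserted into $x_i$, for each $i$. Its
covariance in $Y$ is block diagonal, so $I_Y$ acts on the $i$-th insertion
separately, as $I_{Y_i}$. That insertion has closure
$\nu^{\otimes Y_i}Z(U\cup H_{f_i})$, so $I_{Y_i}$ turns it into
$\kappa(f_i)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $f=p/q$, the two propositions below give
\begin{align*}
  \kappa(f)
  &=\ZLMO(N_f)\,\chi(\Omega_{x/q})\,e^{fc/2}
    &&\text{by Proposition~\ref{prop:core},}\\
  &=w_1^{-1}\,\Upsilon(\Omega_{x/q})\,e^{fc/2}\,t^{S(f)}
    &&\text{by Proposition~\ref{prop:lens} and \eqref{eq:a},}\\
  &=\nu\cdot\Upsilon\bigl(\Omega^{-1}\Omega_{x/q}\bigr)\,e^{fc/2}\,t^{S(f)}
    &&\text{by Wheeling, as $\nu=w_1^{-1}\Upsilon\Omega$.}
\end{align*}
Hence $Z(L^0)\prod_i[\kappa(f_i)]_{x_i}=\nu^{\otimes X}Z(L)$, and
Proposition~\ref{prop:sum} becomes Equation~\eqref{eq:LMO}.
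\end{proof}

\subsection{The core of a lens space}

\begin{proposition} \label{prop:core}
For $f=p/q$, we have $\kappa(f)=\ZLMO(N_f)\,\chi(\Omega_{x/q})\,e^{fc/2}$.
\end{proposition}

\begin{proof}
The exterior of $U\cup U'$ is a thickened torus. In it the meridian $\mu'$
and the longitude $\lambda'$ of $U'$ are parallel to the longitude $\lambda$
and the meridian $\mu$ of $U$, respectively. The surgery attaches a disk to
$q\mu'-p\lambda'$. So the cable $C=q\lambda-p\mu$ of $O_f$ bounds an
embedded disk in $N_f$. This disk meets the torus around $O_f$ transversally
along $C$, so the disk and the torus give $C$ the same framing. Thus $C$ is
isotopic in $N_f$ to a $0$-framed unknot split from $H_f$, and
\begin{align*}
  \ZLMO(N_f)\,\chi\Omega
  &=Z(N_f,C)
    &&\text{by (I3) and Wheels,}\\
  &=\psi^q\bigl(e^{-fc/2}\,\kappa(f)\bigr)
    &&\text{by Lemma~\ref{lem:cable} for $U\cup H_f$, $m=-p$.}
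\end{align*}
The second line also uses that operations on the circle $U$ commute with
integration over $H_f$. Now invert $\psi^q$ by Equation~\eqref{eq:psi}.
\end{proof}

\subsection{The lens space itself}

\begin{proposition} \label{prop:lens}
For $f=p/q$, we have $\ZLMO(N_f)=w_q\,w_1^{-1}\,t^{S(f)}$.
\end{proposition}

\begin{proof}
Define the scalar $d(f)$ by $\ZLMO(N_f)=w_qw_1^{-1}d(f)$. We must show that
$d(f)=t^{S(f)}$. Since $N_0=S^3$ and $N_{f+1}\cong N_f$, we have $d(0)=1$
and $d(f+1)=d(f)$.

Let $f=p/q>0$. Surgery on the $f$-framed unknot gives $N_{-q/p}$, and so
\begin{align*}
  \ZLMO(N_{-q/p})
  &=I_{\{x\}}\bigl(\nu\,\kappa(f)\bigr)
    &&\text{by Proposition~\ref{prop:sum},}\\
  &=\frac{\ZLMO(N_f)}{Z_+}
    \int\sigma\bigl(\nu\,\chi(\Omega_{x/q})\,e^{fc/2}\bigr)\,dx
    &&\text{by Proposition~\ref{prop:core},}\\
  &=\frac{\ZLMO(N_f)}{Z_+}\cdot\frac{w_p}{w_1w_q}\;
    t^{-\frac pq-\frac qp-\frac1{pq}}
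    &&\text{by Lemma~\ref{lem:integral}.}
\end{align*}
In terms of $d$, this says
\[
  d(p/q)=w_1Z_+\;t^{\frac pq+\frac qp+\frac1{pq}}\;d(-q/p).
\]
Taking $p=q=1$ gives $w_1Z_+=t^{-3}$. By Definition~\ref{def:S}, therefore,
\[
  d(p/q)\,t^{-S(p/q)}=d(-q/p)\,t^{-S(-q/p)}.
\]
So $d(f)\,t^{-S(f)}$ is unchanged by $f\mapsto f\pm1$ and, for $f>0$, by
$f\mapsto-1/f$. If $q>1$, moves of the first kind bring $f$ into $(0,1)$,
and the second move then lowers its denominator. Thus every $f$ can be
brought to $0$, where $d(0)\,t^{-S(0)}=1$.
\end{proof}

\begin{remark}
The proof of Proposition~\ref{prop:sum} is unchanged if $L$ is accompanied
by an integrally framed link $J$ on which no surgery is performed. So the
same formula computes $Z(M,J)$, as observed in~\cite[Remark~1.7]{BL}.
\end{remark}

\end{document}
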